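\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hol}{\mathsf{H}}

\title{An elementary proof of the scaling asymptotics\\
for quantized Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paoletti found a complete scaling expansion for the kernel of a quantized
Hamiltonian flow near the graph of the classical map. We prove it without Fourier
integral operators, stationary phase, or any prior knowledge of Szeg\"o kernel
asymptotics. The kernel is the inner product of two Gaussian wave packets, and the
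Szeg\"o projector acts on such packets through a geometric series. The only
nontrivial input from complex analysis is H\"ormander's $L^2$ estimate.
\end{abstract}

\section{Introduction}

Let $M$ be a connected complex projective manifold of dimension $d$, and $B$ a
positive Hermitian line bundle on it, with curvature $-2i\omega$. Let
$\pi:X\to M$ be the unit circle bundle in $B^\vee$, with connection form $\alpha$
and volume form $d\mu_X=(2\pi\,d!)^{-1}\alpha\wedge\pi^*\omega^{d}$. Sections of
$B^{\otimes k}$ are identified with elements of the $k$-th isotype $L^2(X)_k$ of the
circle action. The holomorphic ones form a subspace $H(X)_k$, and the Szeg\"o
projector $\Pi$ is the orthogonal projection onto $\bigoplus_kH(X)_k$.

The Hamiltonian flow $\phi^M_\tau$ of a smooth real function on $M$ lifts to a flow
$\phi^X_\tau$ on $X$ which preserves $\alpha$, and with it the circle action and
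$d\mu_X$. Following Zelditch \cite{z-index}, one quantizes it by operators of the form
\[
U_\tau=R_\tau\circ\Pi\circ\big(\phi^X_{-\tau}\big)^*\circ\Pi .
\]
Here $R_\tau=\Pi Q_\tau\Pi$ is an invariant Toeplitz operator of order zero
\cite{bg}: that is, $Q_\tau$ is an $S^1$-invariant classical pseudodifferential
operator of order zero, which we take to depend smoothly on $\tau$. The symbol
$\varrho_\tau\in\mathcal C^\infty(M)$ of $R_\tau$ is the value of the principal
symbol of $Q_\tau$ on $\alpha$. If $\{s_j\}$ is an orthonormal basis of $H(X)_k$, the
kernel of $U_\tau$ at level $k$ is
$U_{\tau,k}(x,y)=\sum_j(U_\tau s_j)(x)\,\overline{s_j(y)}$.

For $U_\tau=\Pi$, the asymptotics of this kernel are the subject of
\cite{t,c,z,bsz,sz}. The general case is due to Paoletti \cite{p}. His proof inserts
the parametrix of Boutet de Monvel and Sj\"ostrand \cite{bs} for both $\Pi$ and
$R_\tau$, localizes the resulting oscillatory integral in several stages, and applies
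stationary phase in four auxiliary variables. Zelditch and Zhou \cite{zz} use the
same parametrix to study the quantum propagator. Ioos \cite{i1,i2} treats quantized
symplectic maps and flows by composing the Bergman kernel expansions of
\cite{dlm,mm}, and Charles and Le Floch \cite{cl} describe the propagator as a
Lagrangian state. All these approaches build on an asymptotic description of the
projector. We shall prove Paoletti's theorems directly, without such a description.

The statements use Heisenberg local coordinates. Identify $\C^d=\R^{2d}$, let $J$ be
the matrix of multiplication by $i$, and put $\omega_0(u,v)=(Ju)^tv$ and
\[
\psi_2(u,v)=u\cdot\bar v-\tfrac12|u|^2-\tfrac12|v|^2
=-i\,\omega_0(u,v)-\tfrac12|u-v|^2 .
\]
A Heisenberg chart $(\theta,z)$ centered at $x\in X$ has the following properties
\cite[\S1.2]{sz}, and we need no others. The circle acts by translation in $\theta$;
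the coordinates $z$ identify $T_mM$ unitarily with $\C^d$, where $m=\pi(x)$; and
\begin{equation}\label{eq:alpha}
\alpha=d\theta+\omega_0(z,dz)+O(|z|^2).
\end{equation}
The point with coordinates $(0,z)$ is written $x+z$. We set
$x_\tau=\phi^X_{-\tau}(x)$. In Heisenberg charts at $x$ and $x_\tau$, the
differential $d_m\phi^M_{-\tau}$ is a symplectic matrix $A$.

The first theorem says that the kernel is negligible away from the graph.

\begin{thm}\label{thm:decay}
Let $D,\varepsilon>0$. Then $U_{\tau,k}(x,y)=O(k^{-\infty})$, uniformly on the set
where $\mathrm{dist}_X(y,S^1\cdot x_\tau)\ge D\,k^{\varepsilon-1/2}$.
\end{thm}

Near the graph, the kernel is governed by the following quadratic form.

\begin{defn}\label{def:S}
For a symplectic matrix $A$, set
\[
Q_A=I+A^tA,\quad \nu_A=\sqrt{\det Q_A},\quad
\mathcal P_A=(I+AA^t)^{-1},\quad \mathcal R_A=(2\mathcal P_A-I)J,
\]
and, with $L=Au-w$,
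\[
\mathcal S_A(u,w)=-L^t\Big(\mathcal P_A+\frac i2\,\mathcal R_A\Big)L
-i\,\omega_0(Au,w).
\]
\end{defn}

If $A=OP$ is the polar decomposition, then $O$ commutes with $J$, so
$\mathcal P_A=OQ_A^{-1}O^t$ and $\mathcal R_A=O(I-P^2)Q_A^{-1}JO^t$. These are the
expressions used in \cite{p}.

\begin{thm}\label{thm:main}
Fix $E>0$ and Heisenberg charts centered at $x$ and $x_\tau$. There are polynomials
$b_j$ in $(u,w)$, depending smoothly on $(m,\tau)$, such that uniformly for
$|u|,|w|\le E\,k^{1/9}$
\[
U_{\tau,k}\Big(x+\frac u{\sqrt k},\,x_\tau+\frac w{\sqrt k}\Big)\sim
\Big(\frac k\pi\Big)^d\,\frac{2^d}{\nu_A}\,e^{\mathcal S_A(u,w)}
\sum_{j\ge0}k^{-j/2}\,b_j(m,\tau,u,w).
\]
We have $b_0=\varrho_\tau(m)$, and $b_j$ has degree at most $3j$ and the parity of
$j$. For all $N,\ell\ge1$, the error made by keeping the terms with $j<N$ is
\begin{equation}\label{eq:error}
O\Big(k^{d-N/2}\,(1+|u|+|w|)^{3N}\,e^{\Re\mathcal S_A(u,w)}+k^{-\ell}\Big).
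\end{equation}
\end{thm}

As usual, smooth dependence refers to charts chosen smoothly with their centers, as
is possible locally. With such a choice, all our estimates are locally uniform in
$(x,\tau)$.

\begin{rem}
Theorem \ref{thm:main} contains Theorem 1.2 of \cite{p}, where $(u,w)$ is required to
be normal to the graph of $A$, and where $\sim$ is likewise understood modulo
$O(k^{-\infty})$. On that normal space $\Re\mathcal S_A$ is negative definite, so
(\ref{eq:error}) is $O(k^{d-N/2})$ there. In \cite{p} the series is written
$\varrho_\tau(m)\big(1+\sum k^{-j/2}a_j\big)$, that is, $a_j=b_j/\varrho_\tau(m)$.
This factorization presupposes $\varrho_\tau(m)\neq0$: an operator of order $-1$ has
$\varrho_\tau=0$, but its kernel need not be negligible. The form above also covers
the zeros of the symbol.
\end{rem}

Both theorems come from one identity. Let $K_y=\sum_j\overline{s_j(y)}\,s_j$ be the
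coherent state at $y$, so that $s(y)=\langle s,K_y\rangle$ for $s\in H(X)_k$. Since
$U_{\tau,k}(x,y)=(U_\tau K_y)(x)$,
\begin{equation}\label{eq:pairing}
U_{\tau,k}(x,y)=\big\langle K_y\circ\phi^X_{-\tau},\,R_\tau^*K_x\big\rangle .
\end{equation}
It is therefore enough to know $K_y$ and $R_\tau^*K_x$ \emph{in the $L^2$ norm}. No
pointwise or off-diagonal estimate for $\Pi$ is needed.

To describe these vectors, we attach to a given Heisenberg chart at $x$ a
\emph{holomorphic} one, with the same identification $T_mM\cong\C^d$. It is built
from holomorphic coordinates $z$ and a holomorphic frame of $B$ of squared norm
$e^{-|z|^2-r(z)}$, where $r=O(|z|^3)$. Such a frame is obtained from any holomorphic
frame on multiplying by the exponential of a quadratic polynomial. In this chart
$\alpha=d\theta+\mathrm{Im}\,\partial(|z|^2+r)$, so (\ref{eq:alpha}) holds.

From now on $h=k^{-1/2}$. Fix a smooth radial function $\chi:\C^d\to[0,1]$, equal to
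$1$ for $|v|\le1$ and to $0$ for $|v|\ge2$, and put $\chi_k(v)=\chi(k^{-1/8}v)$.

\begin{defn}\label{def:packet}
A formal series $p=\sum_{j\ge0}h^jp_j$ is \emph{admissible} if each $p_j$ is a
polynomial in real variables, with complex coefficients, of degree at most $3j$ and
of the parity of $j$. In particular $p_0$ is a constant. We write
$p^N=\sum_{j<N}h^jp_j$.

For a function $a(v,w)$, define $[a]\in L^2(X)_k$, depending on the parameter $w$, by
\[
[a](\theta,hv)=e^{ik\theta}\,\chi_k(v)\,a(v,w)\,e^{\psi_2(v,w)}
\]
in the holomorphic chart at $x$, and by zero elsewhere. A family
$F=F_{k,w}\in L^2(X)_k$ is a \emph{packet at $x$} with admissible series $p(v,w)$,
written $F\approx p$, if for every $N$
\[
\big\|F-[p^N]\big\|=O\big(k^{-N/8}\big)\qquad\text{uniformly for }|w|\le E\,k^{1/9}.
\]
\end{defn}

\begin{prop}\label{prop:packet}
Let $R=\Pi Q\Pi$ be an invariant Toeplitz operator of order zero, with symbol
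$\varrho$. In any Heisenberg chart at $x$, the family $(\pi/k)^d\,R\,K_{x+hw}$ is a
packet at $x$, with $p_0=\varrho(m)$. The $p_j$ depend smoothly on $x$, and on any
parameter on which $Q$ depends smoothly.
\end{prop}

The mean value property writes $K_{x+hw}$ exactly as the projection of an explicit
packet, so the proof amounts to showing that $\Pi$ and $Q$ preserve packets. For $Q$
we use only the standard local description of pseudodifferential operators
\cite[\S18.1]{h2}. For $\Pi$ we use the estimate of Kodaira and H\"ormander
(\cite{h1}, \cite[\S1.5]{mm}): there is a constant $C$ such that, for all large $k$
and all smooth sections $F$ of $B^{\otimes k}$,
\begin{equation}\label{eq:hormander}
\|F-\Pi F\|\le C\,\|\bar\partial F\|.
\end{equation}

Several ingredients have a history. Correcting a cut-off holomorphic section by
(\ref{eq:hormander}) is Tian's peak section method \cite{t}. Local reproducing
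formulae, and the discarding of divergence terms, are central in Berman, Berndtsson
and Sj\"ostrand \cite{bbs}. Closest to our argument is the work of Hezari, Kelleher,
Seto and Xu \cite{hksx}, who expand the Bergman kernel for bounded $u,w$ by
perturbing the Bargmann--Fock model under a shrinking cut-off. Lemma
\ref{lem:projector} replaces their recursion and remainder estimates by a single
splitting of the identity, which applies to every packet. The operator $\hol$ in that
lemma is the Bargmann projection acting on polynomials, as in the kernel calculus of
\cite{mm}. Projections of Gaussian sections are also considered in \cite{ru}, and the
action of a pseudodifferential operator on a Gaussian is classical \cite{cr}. The
final Gaussian integral is the one in \cite{p}; for the linear theory see \cite{d}.

\section{Proof of Proposition \ref{prop:packet}}\label{sec:packets}

Throughout, $k$ is large and $|w|\le E\,k^{1/9}$. We begin with a normal form, which
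will serve both for the flow and for changes of chart (compare
\cite[Lemma 3.2]{p2}).

\begin{lem}\label{lem:normal}
Let $\phi$ be an $S^1$-equivariant diffeomorphism of $X$ with $\phi^*\alpha=\alpha$.
In Heisenberg charts centered at $x$ and $\phi(x)$,
\[
\phi(\theta,z)=\big(\theta+\sigma(z),\kappa(z)\big),\qquad
\kappa(z)=Az+O(|z|^2),\quad\sigma(z)=O(|z|^3),
\]
with $A$ symplectic.
\end{lem}

\begin{proof}
Equivariance gives the form of $\phi$, with $\sigma(0)=0$ and $\kappa(0)=0$. Since
$\phi$ preserves $d\alpha$, the matrix $A=d_0\kappa$ is symplectic. Now
(\ref{eq:alpha}) gives
$d\sigma=\omega_0(z,dz)-\omega_0(Az,A\,dz)+O(|z|^2)=O(|z|^2)$.
\end{proof}

Let $\xi$ denote the rescaled variables: $(v,w)$ here, and $(u,v,w)$ in
\S\ref{sec:main}. If $p$ is admissible, then $h^jp_j(\xi)=O(k^{-j/8})$ for
$|\xi|=O(k^{1/8})$. Call a function $a(k,\xi)$ an \emph{amplitude} if there is an
admissible series $p$ such that $a-p^N=O(k^{-N/8})$ for $|\xi|=O(k^{1/8})$ and all
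$N$. Amplitudes, like admissible series, form an algebra closed under conjugation.
By Taylor's formula, for $b$ smooth near the origin,
\begin{equation}\label{eq:amplitudes}
b(h\xi)\ \text{ is an amplitude, and so is }\ e^{k\,b(h\xi)}\ \text{ if }\
b=O(|\cdot|^3).
\end{equation}
Indeed, the Taylor term of $b$ of degree $n\ge3$ contributes to $k\,b(h\xi)$ the
factor $h^{n-2}$ times a homogeneous polynomial of degree $n\le3(n-2)$. Thus
$k\,b(h\xi)$ is an amplitude of size $O(k^{-1/8})$, and we may expand the exponential;
its leading coefficient is $1$.

Since $\|[a]\|=O(\sup|a|)$, with the supremum over the support of $\chi_k$, an
amplitude $a$ with series $p$ satisfies $[a]\approx p$. For the same reason, it
suffices to check the estimate in Definition \ref{def:packet} for large $N$.

Finally, $1/9<1/8$, so for any fixed $c>0$ and large $k$
\begin{equation}\label{eq:tail}
\big|e^{\psi_2(v,w)}\big|=e^{-|v-w|^2/2}\le e^{-|v|^2/8}
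\qquad\text{when }|v|\ge c\,k^{1/8}.
\end{equation}
Hence changing or removing a cut-off at the scale $k^{1/8}$ costs $O(k^{-\infty})$,
and terms in which it is differentiated are $O(k^{-\infty})$.

In the holomorphic chart, $d\mu_X=(2\pi)^{-1}\mathcal V(z)\,d\theta\,dz$ with
$\mathcal V(0)=1$. By (\ref{eq:amplitudes}), the positive functions
\[
\eta(v)=e^{-k\,r(hv)/2},\qquad \tilde\eta(v)=\frac1{\eta(v)\,\mathcal V(hv)}
\]
are amplitudes with leading coefficient $1$. We use the same letters for their
series. A holomorphic section of $B^{\otimes k}$ over the chart has the form
\begin{equation}\label{eq:section}
s(\theta,hv)=e^{ik\theta}\,\eta(v)\,f(v)\,e^{-|v|^2/2},\qquad f\text{ holomorphic}.
\end{equation}
The factor $\tilde\eta$ is chosen to flatten inner products with such sections: if
$G(\theta,hv)=e^{ik\theta}\,\tilde\eta(v)\,g(v)$ is supported in the chart, then
\begin{equation}\label{eq:flat}
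\langle G,s\rangle=k^{-d}\int_{\C^d}g(v)\,\overline{f(v)}\,e^{-|v|^2/2}\,dv .
\end{equation}

\begin{lem}\label{lem:projector}
If $F\approx p$, then $\Pi F$ is a packet with the same leading coefficient $p_0$.
\end{lem}

\begin{proof}
Write $\partial_n=\partial/\partial v_n$ and
$\mathcal D_n=\bar v_n-(\bar w_n+\partial_n)$. Define a linear operator $\hol$ on
polynomials in $(v,\bar v,w,\bar w)$ by
\[
\hol(\bar v^\beta q)=(\bar w+\partial)^\beta q\qquad
\text{for $q$ independent of $\bar v$}.
\]
It fixes constants, preserves parity and does not raise degrees, so it acts on
admissible series. For every polynomial $q$, the polynomial $\hol q$ is holomorphic
in $v$. Moreover $q-\hol q$ is a sum of terms $\mathcal D_nq'$ with $q'$ polynomial,
because the operators $\bar v_n$ and $\bar w_l+\partial_l$ all commute. We claim
that, in $L^2$,
\begin{equation}\label{eq:two}
\Pi\,[\eta\,\hol q]=[\eta\,\hol q]+O(k^{-\infty}),\qquad
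\Pi\,[\tilde\eta\,(q-\hol q)]=O(k^{-\infty}).
\end{equation}

By (\ref{eq:section}), $[\eta\,\hol q]$ is $\chi_k$ times a holomorphic section. Its
$\bar\partial$ is $O(k^{-\infty})$ by (\ref{eq:tail}), so (\ref{eq:hormander}) gives
the first relation. For the second, let $s\in H(X)_k$ be written as in
(\ref{eq:section}). Since $\partial_n\bar f=0$,
\[
(\mathcal D_nq')\,e^{\psi_2(v,w)}\,\bar f\,e^{-|v|^2/2}
=-\partial_n\Big(q'\,e^{\psi_2(v,w)}\,\bar f\,e^{-|v|^2/2}\Big).
\]
Using (\ref{eq:flat}) and integrating by parts, we get
\[
\big\langle[\tilde\eta\,\mathcal D_nq'],s\big\rangle
=k^{-d}\int(\partial_n\chi_k)\,q'\,e^{\psi_2(v,w)}\,\bar f\,e^{-|v|^2/2}\,dv .
\]
This is $O(k^{-\infty})\,\|s\|$ by (\ref{eq:tail}) and the Cauchy--Schwarz inequality,
because $\eta$ and $\mathcal V$ are bounded below on the support of $\chi_k$. The
claim follows.

Now consider the operator
\[
T=\eta\,\hol+\tilde\eta\,(I-\hol)
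\]
on admissible series. As $\eta$ and $\tilde\eta$ begin with $1$, the operator $I-T$
raises the order in $h$. So $q=\sum_{n\ge0}(I-T)^np$ is an admissible series with
$Tq=p$ and $q_0=p_0$. For each $N$ we therefore have
\[
F=[\eta\,\hol q^N]+[\tilde\eta\,(q^N-\hol q^N)]+O(k^{-N/8}).
\]
Apply $\Pi$, which has norm at most $1$, and use (\ref{eq:two}) for
$q_0,\dots,q_{N-1}$. We obtain $\Pi F=[\eta\,\hol q^N]+O(k^{-N/8})$, that is,
$\Pi F\approx\eta\,\hol q$.
\end{proof}

\begin{lem}\label{lem:coherent}
We have $(\pi/k)^dK_{x+hw}=\Pi G$ for a packet $G$ with leading coefficient $1$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:normal} to the identity map, going from the given chart to the
holomorphic one; here $A=I$. The point $y=x+hw$ then has coordinates
$(\sigma(hw),hw')$ in the holomorphic chart, where $w'=\kappa(hw)/h=O(k^{1/9})$.

Let $s\in H(X)_k$ be as in (\ref{eq:section}). Integrate the holomorphic function
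$f(v)\,e^{(w'-v)\cdot\bar w'}$ against the weight $\chi_k(v-w')\,e^{-|v-w'|^2}$, which
is radial about $w'$. The mean value property gives
\[
c_k\,f(w')\,e^{-|w'|^2/2}
=\int\chi_k(v-w')\,e^{\psi_2(w',v)}\,f(v)\,e^{-|v|^2/2}\,dv,
\]
where $c_k=\int\chi_k(v)\,e^{-|v|^2}dv=\pi^d+O(k^{-\infty})$. By (\ref{eq:flat}), this
says that $s(y)=(k/\pi)^d\langle s,G\rangle$ for
\[
G(\theta,hv)=\frac{\pi^d}{c_k}\,e^{ik(\theta-\sigma(hw))}\,\eta(w')\,\tilde\eta(v)\,
\chi_k(v-w')\,e^{\psi_2(v,w')}.
\]
Hence $(\pi/k)^dK_y=\Pi G$. Each of the factors
\[
e^{-ik\sigma(hw)},\qquad\eta(w'),\qquad e^{\psi_2(v,w')-\psi_2(v,w)}
\]
has the form $e^{k\,b(hv,hw)}$ with $b=O(|\cdot|^3)$; for the last one, recall that
$\psi_2$ is a quadratic form. By (\ref{eq:tail}) we may replace $\chi_k(v-w')$ by
$\chi_k(v)$. Thus $G=[a]+O(k^{-\infty})$ for an amplitude $a$ with leading
coefficient $1$.
\end{proof}

\begin{lem}\label{lem:pdo}
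If $F\approx p$, then $QF$ is a packet with leading coefficient $\varrho(m)\,p_0$.
\end{lem}

\begin{proof}
Since $Q$ is bounded on $L^2$, it suffices to study $Q[p^N]$. Write
$[p^N](\theta,hv)=e^{ik\theta}g(v)$.

An operator with smooth kernel has norm $O(k^{-\infty})$ on $L^2(X)_k$, as one sees
by integrating by parts in $\theta$. So we may cut off the kernel of $Q$, invariantly,
to a small neighborhood of the diagonal. Near the orbit of $x$, the operator is then
given by a full symbol $q(z,\lambda,\zeta)\sim\sum_lq_l$ which is independent of
$\theta$. Here $(\lambda,\zeta)$ is dual to $(\theta,z)$, and $q_l$ is homogeneous of
degree $-l$ in $(\lambda,\zeta)$. Thus
\[
Q[p^N](\theta,hv)=\frac{e^{ik\theta}}{(2\pi)^{2d}}\int_{\R^{2d}}e^{iv^t\zeta}\,
q(hv,k,\zeta/h)\,\hat g(\zeta)\,d\zeta .
\]
We have $(k,\zeta/h)=k\,(1,h\zeta)$, and all $\zeta$-derivatives of $q_l(z,1,\zeta)$
are bounded. By homogeneity and Taylor's formula, uniformly in $(z,\zeta)$,
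\[
q(z,k,\zeta/h)=\sum_{2l+|\beta|<N}h^{2l}\,q_{l\beta}(z)\,(h\zeta)^\beta
+O\big(h^N(1+|\zeta|)^N\big),
\]
where $q_{l\beta}(z)=\partial_\zeta^\beta q_l(z,1,0)/\beta!$.

The derivatives of $g$ of order $n$ are $O(k^{n/8})$, and its support has volume
$O(k^{d/4})$. So the remainder contributes, uniformly on $X$, at most a constant times
\[
h^N\!\int(1+|\zeta|)^N|\hat g|\,d\zeta\le C\,h^N\|g\|_{H^{N+d+1}}
=O\big(k^{(2d+1-3N)/8}\big).
\]
This is $O(k^{-N/8})$ for $N>d$.

The finite sum acts on $g$ as the differential operator
$\sum h^{2l}q_{l\beta}(hv)(hD)^\beta$, where $D$ is $-i$ times the real gradient in
$v$. Derivatives of $\chi_k$ are negligible. The components of
$\nabla=e^{-\psi_2}\circ D\circ e^{\psi_2}$ differ from those of $D$ by linear forms
in $(v,w)$, so $h\nabla$ preserves admissible series. Therefore
\[
QF\approx\sum_{l,\beta}h^{2l}\,q_{l\beta}(hv)\,(h\nabla)^\beta p,
\]
with each $q_{l\beta}(hv)$ replaced by its Taylor series. The leading coefficient is
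$q_0(0,1,0)\,p_0$, and $q_0(0,1,0)=\varrho(m)$ because $\alpha_x=d\theta$.
\end{proof}

By Lemma \ref{lem:coherent}, $(\pi/k)^dRK_{x+hw}=\Pi Q\Pi\,G$. Lemmas
\ref{lem:projector} and \ref{lem:pdo} show that this is a packet with leading
coefficient $\varrho(m)$. The coefficients of each $p_j$ are polynomials in finitely
many Taylor coefficients of $r$, $\mathcal V$, $\sigma$, $\kappa$ and the
$q_{l\beta}$, so they depend smoothly on the data. The constants in the estimates
involve finitely many seminorms of the data, and are locally uniform. This proves
Proposition \ref{prop:packet}.

\section{Proof of Theorem \ref{thm:decay}}

Write $\phi=\phi^X_{-\tau}$. For $\delta>0$, let $W_x$ be the neighborhood of
$S^1\cdot x$ of radius $\delta\,k^{\varepsilon-1/2}$. Apply Proposition
\ref{prop:packet} with $w=0$ to $R_\tau^*=\Pi Q_\tau^*\Pi$. Each $[p^N]$ is
$O(k^{-\infty})$ outside $W_x$, because of the factor $e^{-|v|^2/2}$. As $N$ is
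arbitrary, $R_\tau^*K_x$ has $L^2$ norm $O(k^{-\infty})$ on $X\setminus W_x$, while its
total norm is $O(k^d)$. The same holds for $K_y$ and $W_y$, and these bounds are
uniform in $x,y$ by compactness.

Let $\Lambda$ be a Lipschitz constant for $\phi$, and take $\delta<D/(1+\Lambda)$. If
$\mathrm{dist}_X(y,S^1\cdot x_\tau)\ge D\,k^{\varepsilon-1/2}$, then $W_x$ and
$\phi^{-1}(W_y)$ are disjoint. Split the inner product (\ref{eq:pairing}) into
integrals over $W_x$ and its complement. On each piece one factor has norm
$O(k^{-\infty})$ and the other has norm $O(k^d)$, so the Cauchy--Schwarz inequality
completes the proof.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Proposition \ref{prop:packet},
\[
(\pi/k)^dK_{x_\tau+hw}\approx p(v,w)\ \text{ at }x_\tau,\qquad
(\pi/k)^dR_\tau^*K_{x+hu}\approx\tilde p(v,u)\ \text{ at }x,
\]
with $p_0=1$ and $\tilde p_0=\overline{\varrho_\tau(m)}$. Write $\phi^X_{-\tau}$ in the
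two holomorphic charts as in Lemma \ref{lem:normal}; the matrix $A$ is the one in the
statement. Put
\[
v'=\kappa(hv)/h,\qquad\Phi=\psi_2(u,v)+\psi_2(Av,w).
\]
Insert $[p^N]$ and $[\tilde p^N]$ in (\ref{eq:pairing}). Since $\phi^X_{-\tau}$
preserves volume and $\overline{\psi_2(v,u)}=\psi_2(u,v)$, we find
\[
U_{\tau,k}(x+hu,x_\tau+hw)=\frac{k^d}{\pi^{2d}}\int\chi_k(v)\,\chi_k(v')\,a_N\,
e^{\Phi}\,dv+O\big(k^{2d-N/8}\big),
\]
where
\[
a_N=\mathcal V(hv)\;\overline{\tilde p^N(v,u)}\;p^N(v',w)\;
e^{ik\sigma(hv)+\psi_2(v',w)-\psi_2(Av,w)} .
\]

The last exponent is $k\,b(hv,hw)$ with $b=O(|\cdot|^3)$. Also $v'=\Gamma(hv)\,v$ for a
smooth matrix function $\Gamma$, so $h^jp_j(v',w)$ is an amplitude whose series starts
at order $h^j$. By (\ref{eq:amplitudes}), $a_N$ is an amplitude in $(u,v,w)$. Its
coefficients $c_j$ with $j<N$ do not depend on $N$, and $c_0=\varrho_\tau(m)$.

We have $|e^\Phi|\le e^{-|u-v|^2/2}$. Hence we may replace $a_N$ by
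$\sum_{j<N}h^jc_j$, and then remove the cut-offs by (\ref{eq:tail}). This leaves
\begin{equation}\label{eq:expansion}
U_{\tau,k}(x+hu,x_\tau+hw)=\frac{k^d}{\pi^{2d}}\sum_{j<N}h^j
\int_{\R^{2d}}c_j(u,v,w)\,e^\Phi\,dv+O\big(k^{2d-N/8}\big).
\end{equation}
It remains to complete the square in $\Phi$.

\begin{lem}\label{lem:square}
With $L=Au-w$ and $v_*=u-Q_A^{-1}A^t(I+iJ)L$, a vector with complex entries,
\[
\Phi=\mathcal S_A(u,w)-\tfrac12\,(v-v_*)^t\,Q_A\,(v-v_*).
\]
\end{lem}

\begin{proof}
Put $v=u+n$. Using $\omega_0(u,n)=\omega_0(Au,An)$, we get
\[
\Phi=-i\,\omega_0(Au,w)-\tfrac12|L|^2-n^tA^t(I+iJ)L-\tfrac12\,n^tQ_An .
\]
The critical point is $v_*$, and the critical value is
\begin{equation}\label{eq:critical}
-i\,\omega_0(Au,w)-\tfrac12|L|^2+\tfrac12\,L^t(I-iJ)\,AQ_A^{-1}A^t\,(I+iJ)L .
\end{equation}
Now $AQ_A^{-1}A^t=I-\mathcal P_A$. Since $AA^t$ is symmetric and symplectic,
$J\,AA^t=(AA^t)^{-1}J$, whence $J(I-\mathcal P_A)=\mathcal P_AJ$. Therefore
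\[
(I-iJ)(I-\mathcal P_A)(I+iJ)=(I-\mathcal P_A-i\mathcal P_AJ)(I+iJ)
=I-2\mathcal P_A-i\mathcal R_A,
\]
and (\ref{eq:critical}) equals $\mathcal S_A(u,w)$.
\end{proof}

Shifting the contour by $v_*$, we obtain
\[
\int c_j\,e^\Phi\,dv=\frac{(2\pi)^d}{\nu_A}\,e^{\mathcal S_A(u,w)}\,b_j(u,w),
\]
where
\[
b_j(u,w)=\frac{\nu_A}{(2\pi)^d}\int_{\R^{2d}}c_j(u,v_*+n,w)\,e^{-n^tQ_An/2}\,dn .
\]
This is an average against an even probability density, and $v_*$ is linear in
$(u,w)$. So $b_0=\varrho_\tau(m)$, and $b_j$ is a polynomial of degree at most $3j$
with the parity of $j$. It depends smoothly on $(m,\tau)$, because $c_j$ and $A$ do.
Substitution in (\ref{eq:expansion}) gives the stated series.

For the error bound, given $N$ and $\ell$, use (\ref{eq:expansion}) at an order
$N'\ge\max\{N,\,8(2d+\ell)\}$. Its remainder is $O(k^{-\ell})$. Since
$h(1+|u|+|w|)^3$ is bounded, each term with $N\le j<N'$ is
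$O\big(k^{d-N/2}(1+|u|+|w|)^{3N}e^{\Re\mathcal S_A(u,w)}\big)$. This proves
(\ref{eq:error}), and with it Theorem \ref{thm:main}.

\end{document}
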